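\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title{A short proof of the dimension bounds for scaling limits of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\hdim}{\operatorname{hdim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Tessera and Tointon proved that if the Cayley graphs $(\Gamma_n,S_n)$ satisfy $|S_n^n|\ll n^D|S_n|$, then their scaling limits at any scale $m_n\gg n$ are nilpotent Lie groups of dimension at most $D$, and of homogeneous dimension at most $D$ when $|S_n^n|\ll n^D$. We give a short proof of both results, including the existence and the Lie structure of the limits, that uses no progressions. A covering argument and the simple form of the Breuillard--Green--Tao theorem exhibit each limit as a quotient of one free nilpotent Lie group. We then bound the dimension by pushing Lipschitz maps off the origin, and the homogeneous dimension by counting lattice points in a subspace transverse to the kernel.
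\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Gromov \cite{gromov}, a group of polynomial growth is virtually nilpotent. The degree of growth is then given by the formula of Bass and Guivarc'h \cite{bass,Gui}. It is the \emph{homogeneous dimension}
\[
\hdim G=\sum_{i\ge1}i\dim(\g_i/\g_{i+1})
\]
of an associated nilpotent Lie group $G$, where $\g=\g_1\supset\g_2\supset\cdots$ is the lower central series of the Lie algebra of $G$. Breuillard, Green and Tao \cite{bgt} showed that a bound $|S^n|\le n^D|S|$ at one large radius already forces the group generated by $S$ to be virtually nilpotent. Benjamini, Finucane and Tessera \cite[Theorem 3.2.2]{bft} deduced that Cayley graphs with a large ball of polynomial volume are, after rescaling, close to nilpotent Lie groups in the pointed Gromov--Hausdorff (GH) topology.

\bigskip
\noindent\textsc{Main results.} Tessera and Tointon found the sharp bounds on the size of these Lie groups. Our purpose is to give a simpler proof of their two main theorems.

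\begin{theorem}[{\cite[Theorem 1.2]{tt}}]\label{thm:rel}
Suppose that the Cayley graphs $(\Gamma_n,S_n)$ satisfy $|S_n^n|\ll n^D|S_n|$, and that $m_n\gg n$. Then the spaces $(\Gamma_n,d_{S_n}/m_n)$ form a GH-relatively compact sequence. Each cluster point is isometric to a connected nilpotent Lie group $G$ with a left-invariant sub-Finsler metric, and $\dim G\le D$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{tt}}]\label{thm:abs}
If moreover $|S_n^n|\ll n^D$, then $\hdim G\le D$.
\end{theorem}

\bigskip
\noindent\textsc{Comparison with earlier work.} The proof in \cite{tt} takes the compactness and the Lie structure from \cite{bft}. It approximates a ball by a coset nilprogression, and makes this progression proper up to scale $n$ by an induction on the rank that rests on the results of \cite{proper.progs}. It then passes to a varying sequence of Mal'cev completions, and shows that homogeneous dimension is semicontinuous under ultralimits of their Lie algebras. The finer finitary results of \cite{balls}, and the applications to scaling limits announced there, are also built on progressions.

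We need none of these steps, and quote no result from \cite{bft,proper.progs,tt,balls}. Like the earlier proof, ours starts from the Breuillard--Green--Tao theorem, but its simple form (Theorem \ref{thm:bgt}) is enough. That theorem supplies a nilpotent section of bounded step, and the value of the bound is irrelevant. The sharp exponent comes from two elementary arguments.

For the dimension, we choose a radius $R\le n$ below which the growth has exponent less than $d=\lfloor D\rfloor+1$. At scale $R$, every Lipschitz map from the Cayley graph to $\R^d$ can be perturbed so as to stay away from the origin. This holds on the whole graph at once, so it obstructs $d$-dimensional cubes at every larger scale, however large $m_n$ may be. For the homogeneous dimension, we note that the powers of a short relation trace out a one-parameter subgroup that is trivial in the limit. There are therefore no short relations in the directions that survive, and we count the lattice points in those directions.

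Several of the ingredients are borrowed. The iterated covering in Section \ref{sec:reduction} is Ruzsa's \cite{ruzsa}, and lifting to a free nilpotent group is a device used in \cite{bg,egs,tt}, among other places. Selecting a radius below which growth is controlled goes back to \cite{gromov,vdDW}. The perturbation argument is a coarse form of the classical bound on topological dimension by Hausdorff dimension, phrased in terms of unstable values \cite[Chapters VI and VII]{HW}. Its closest relatives are the bounds on Nagata and asymptotic dimension in \cite{LDR,papasoglu,YZ}, and the bound on the dimension of asymptotic cones in \cite{DH}. The argument with powers comes from the usual proof of the Cartan--von Neumann closed subgroup theorem.

\bigskip
\noindent\textsc{Notation.} Generating sets are finite and symmetric. We assume that they contain $1$, since adjoining $1$ to $S$ at most doubles $|S^n|$. The word metric $d_S$ is left-invariant, $|x|_S=d_S(1,x)$, and groups are pointed at $1$. Both $X\ll Y$ and $X=O(Y)$ mean that $X\le CY$ for a constant $C$ independent of $n$, and $X\asymp Y$ means that $X\ll Y\ll X$. Balls are closed. A set is \emph{$\tau$-separated} if its points are at mutual distances greater than $\tau$.

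\bigskip
\noindent\textsc{Overview of the paper.} Section \ref{sec:background} lists the results we quote. Section \ref{sec:overview} divides the theorems into four propositions, which are proved in Sections \ref{sec:reduction}--\ref{sec:hdim}.

\section{Background}\label{sec:background}

A finite symmetric subset $A\ni1$ of a group is a \emph{$K$-approximate group} if $A^2\subset XA$ for some symmetric set $X\subset A^3$ of size at most $K$.

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 1.6]{bgt}}]\label{thm:bgt}
If $A\subset\Gamma$ is a $K$-approximate group, then there are subgroups $H\lhd\Gamma'\le\Gamma$ such that $H\subset A^4$, the quotient $\Gamma'/H$ is nilpotent of step $O_K(1)$, and $A$ is covered by $O_K(1)$ left cosets of $\Gamma'$.
\end{theorem}

The next result is needed only to justify the term ``sub-Finsler''.

\begin{theorem}[Berestovskii; see {\cite[Theorem 9]{B}}]\label{thm:ber}
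A left-invariant geodesic metric on a connected Lie group that induces the manifold topology is sub-Finsler (possibly Finsler).
\end{theorem}

We use Brouwer's fixed-point theorem in the following form.

\begin{theorem}[Poincar\'e--Miranda; see \cite{kulpa}]\label{thm:pm}
Let $h:[-1,1]^d\to\R^d$ be continuous. Suppose that for each $i$ we have $h_i\le0$ on the face $\{t_i=-1\}$ and $h_i\ge0$ on the face $\{t_i=1\}$. Then $h$ has a zero.
\end{theorem}

Finally, we recall some textbook facts about free nilpotent groups; see \cite[Chapter 5]{CG} and \cite{LD}. Let $\Lambda$ be the free $s$-step nilpotent group on $x_1,\ldots,x_K$. It is a cocompact lattice in the simply connected Lie group $N$ whose Lie algebra $\n$ is free $s$-step nilpotent on $\log x_1,\ldots,\log x_K$. A \emph{bracket of weight $w$} is an iterated Lie bracket with $w$ entries, all taken from these generators. There is a positive integer $M$ such that $\log\Lambda$ contains $M$ times every integer combination of brackets.

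For $t>0$, multiplying the brackets of weight $w$ by $t^w$ defines an automorphism $\delta_t$ of $\n$, and hence of $N$. We fix a Carnot--Carath\'eodory metric $d_N$ on $N$ and write $|g|=d_N(1,g)$. This metric is left-invariant, proper and geodesic, induces the manifold topology, and satisfies $|\delta_tg|=t|g|$. By the \v{S}varc--Milnor lemma, the word length of $a\in\Lambda$ is $\asymp|a|$.

\section{Overview of the argument}\label{sec:overview}

From now on $(\Gamma_n,S_n)$ and $m_n$ are as in Theorem \ref{thm:rel}, and $n$ is large. Put $d=\lfloor D\rfloor+1$, and fix $\alpha\in(D,d)$ and $\eps\in(0,\frac12)$ such that
\begin{equation}\label{eq:param}
D\le(1-2\eps)\alpha.
\end{equation}
An integer that is at most $\alpha$ is at most $D$. This slack allows us to ignore everything that happens below scale $n^\eps$. Above that scale, boundedly many generators suffice.

\begin{prop}\label{prop:model}
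There is a pair $\Lambda\subset N$ as in Section \ref{sec:background}, independent of $n$, with the following property. For all large $n$ there exist a positive integer $k_n\le n^\eps$, subgroups $H_n\lhd\Gamma_n'\le\Gamma_n$ with $H_n\subset S_n^{8k_n}$, and a homomorphism
\[
\pi_n:\Lambda_n\to\Gamma_n'/H_n,\qquad\text{where }\Lambda_n=\delta_{k_n/m_n}(\Lambda),
\]
such that
\begin{itemize}
\item[(i)] for every $a\in\Lambda_n$, the coset $\pi_n(a)$ contains an element $x$ with $|x|_{S_n}\ll m_n|a|$;
\item[(ii)] every $x\in\Gamma_n$ lies within distance $3k_n$ of a coset $\pi_n(a)$ with $m_n|a|\ll|x|_{S_n}$.
\end{itemize}
\end{prop}

Define $p_n:N\to\Gamma_n$ as follows. Given $g\in N$, choose a nearest point $a\in\Lambda_n$ and let $p_n(g)$ be any element of $\pi_n(a)$, taking $p_n(1)=1$. The lattice $\Lambda_n$ is $O(k_n/m_n)$-dense in $N$, and cosets of $H_n$ have diameter at most $8k_n$, so (i) gives
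\begin{equation}\label{eq:lip}
d_{S_n}(p_n(g),p_n(h))\ll m_nd_N(g,h)+k_n\qquad(g,h\in N).
\end{equation}

\begin{prop}\label{prop:limit}
Every subsequence of $(\Gamma_n,d_{S_n}/m_n)$ has a further subsequence that GH-converges to a quotient $G=N/Z$ by a closed normal subgroup, equipped with a left-invariant sub-Finsler metric $d_G$. Along this subsequence we have
\begin{equation}\label{eq:conv}
d_{S_n}(p_n(g),p_n(h))/m_n\to d_G(gZ,hZ)
\end{equation}
uniformly for $g,h$ in compact subsets of $N$.
\end{prop}

\begin{prop}\label{prop:dim}
Every group $G$ given by Proposition \ref{prop:limit} satisfies $\dim G<d$.
\end{prop}

\begin{prop}\label{prop:hdim}
If $|S_n^n|\ll n^D$, then every such $G$ satisfies $\hdim G\le\alpha$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:rel} and \ref{thm:abs}]
Proposition \ref{prop:limit} gives relative compactness. Applied to a subsequence converging to a given cluster point, it identifies that cluster point with some $(G,d_G)$. Since $\dim G$ and $\hdim G$ are integers, Propositions \ref{prop:dim} and \ref{prop:hdim} give the stated bounds.
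\end{proof}

\section{Reduction to a free nilpotent Lie group}\label{sec:reduction}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We omit the subscript $n$, and begin as in the proof of \cite[Theorem 1.13]{bgt}. There are $\gg\log n$ integers $k\le n^\eps$ of the form $6^i\lceil n^{\eps/2}\rceil$ with $i\ge0$. The product of the corresponding ratios $|S^{6k}|/|S^k|$ is at most $|S^n|/|S|\ll n^D$. One of these $k$ therefore satisfies $|S^{6k}|\le K|S^k|$, where $K$ is an integer independent of $n$. It follows that
\begin{equation}\label{eq:cover}
\text{every $E\subset S^{5k}$ has a subset $X$ with $|X|\le K$ and $E\subset XS^{2k}$.}
\end{equation}
Indeed, take $X\subset E$ maximal such that the sets $xS^k\subset S^{6k}$, $x\in X$, are disjoint.

The case $E=S^{4k}$ shows that $S^{2k}$ is a $2K$-approximate group. Let $H\lhd\Gamma'$ be given by Theorem \ref{thm:bgt}. Then $H\subset S^{8k}$, and $\Gamma'/H$ has step at most some $s$ independent of $n$. The sets $\Gamma'\subset S\Gamma'\subset\cdots\subset S^k\Gamma'$ are unions of $O(1)$ cosets, and $k\to\infty$, so two consecutive ones coincide. Since $S$ generates $\Gamma$, those two equal $\Gamma$. Taking inverses gives $\Gamma=\Gamma'S^k$.

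Now apply \eqref{eq:cover} to $E=\Gamma'\cap S^{5k}$. We obtain $S^{4k}\subset ES^k\subset XS^{3k}$, and so by induction
\begin{equation}\label{eq:iterate}
S^{(r+3)k}\subset X^rS^{3k}\qquad(r=0,1,2,\ldots).
\end{equation}
Let $\Lambda$ be the free $s$-step nilpotent group on $K$ generators. Sending these generators onto the image of $X$ in $\Gamma'/H$ defines a homomorphism $\psi:\Lambda\to\Gamma'/H$, and we set $\pi=\psi\circ\delta_{m/k}$. For $a\in\delta_{k/m}(\Lambda)$, the word length of $\delta_{m/k}(a)$ is $\asymp m|a|/k$. Hence (i) follows from $X\subset S^{5k}$, and (ii) follows from \eqref{eq:iterate} with $r=\lfloor|x|_S/k\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By \eqref{eq:lip}, the pseudometrics $\rho_n(g,h)=d_{S_n}(p_n(g),p_n(h))/m_n$ on $N$ satisfy $\rho_n\le Cd_N+o(1)$ for some constant $C$. Pass to a subsequence along which they converge on a countable dense subset of $N\times N$. The same bound shows that they then converge, uniformly on compact sets, to a pseudometric $\rho\le Cd_N$.

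For $a,b,c\in\Lambda_n$ we have $p_n(ab)\in p_n(a)p_n(b)H_n$, and so $|\rho_n(ab,ac)-\rho_n(b,c)|\le16k_n/m_n$. As $\Lambda_n$ is $o(1)$-dense, $\rho$ is left-invariant. Thus $Z=\{g:\rho(1,g)=0\}$ is a closed subgroup, and $\rho$ descends to an $N$-invariant metric $d_G$ on the coset space $G=N/Z$. This metric satisfies \eqref{eq:conv}.

Given $g\in N$, Proposition \ref{prop:model} (ii) applied to $p_n(g)$ gives $a_n\in\Lambda_n$ with $|a_n|\ll\rho_n(1,g)$ and $\rho_n(a_n,g)\to0$. Any accumulation point of $(a_n)$ lies in $gZ$. Together with $\rho\le Cd_N$, this shows that
\[
d_G(Z,gZ)\asymp\min_{h\in gZ}|h|.
\]
In particular, $d_G$ is proper and induces the quotient topology. By (ii) again, for each $r$ there is a compact subset of $N$ whose image under $p_n$ comes within $o(1)$ of every point of the ball of radius $r$ in $(\Gamma_n,d_{S_n}/m_n)$. With \eqref{eq:conv}, this gives GH-convergence to $(G,d_G)$. Being a proper limit of connected graphs whose edge lengths tend to $0$, this space is geodesic.

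By Theorem \ref{thm:ber}, it remains to show that $Z$ is normal. Let $T$ be its normaliser, a closed subgroup of $N$, and let $N=N_1\supset\cdots\supset N_{s+1}=\{1\}$ be the lower central series. Suppose that $N_{i+1}\subset T$, and let $g\in N_i$. Then $g^{-1}Zg\subset ZN_{i+1}\subset T$. By the triangle inequality, the image of $g^{-1}Zg$ in the Lie group $T/Z\subset G$ lies in the ball of radius $2\rho(1,g)$ about the identity. A Lie group has no small subgroups, so $g^{-1}Zg\subset Z$ for all $g$ in some symmetric neighbourhood of $1$ in $N_i$. Since $N_i$ is connected, it follows that $N_i\subset T$. By downward induction, $T=N$.
\end{proof}

\begin{remark*}
If the $\Gamma_n$ are abelian then we may take $s=1$, so that $G$ is abelian and $d_G$ is Finsler. Our argument thus also yields \cite[Theorem 1.5]{tt}.
\end{remark*}

\section{The dimension of the limit}\label{sec:dim}

In this section we prove Proposition \ref{prop:dim}. The first step is to choose the scale at which to work.

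\begin{lemma}\label{lem:scale}
There are integers $R_n$ with $n^{2\eps}\ll R_n\le n$ such that the spaces $Y_n=(\Gamma_n,5d_{S_n}/R_n)$ have the following property. For each fixed $\tau\in(0,1]$ and all large $n$, every $\tau$-separated subset of a ball of radius $4$ in $Y_n$ has at most $(20/\tau)^\alpha$ points.
\end{lemma}
\begin{proof}
Write $S=S_n$, and let $R\in\{1,\ldots,n\}$ minimise $|S^R|/R^\alpha$. By \eqref{eq:param},
\[
|S|/R^\alpha\le|S^R|/R^\alpha\le|S^n|/n^\alpha\ll n^{-2\eps\alpha}|S|,
\]
so $R\gg n^{2\eps}$. For large $n$, the integer $r=\lfloor\tau R/10\rfloor$ is therefore at least $\tau R/20$. As $y$ ranges over a $\tau$-separated subset of a ball of radius $4$ in $Y_n$, the sets $yS^r$ are disjoint and lie in one translate of $S^R$. By the choice of $R$, their number is at most $|S^R|/|S^r|\le(R/r)^\alpha\le(20/\tau)^\alpha$.
\end{proof}

Since $\alpha<d$, the image of a unit ball of $Y_n$ under a Lipschitz map to $\R^d$ is thin, and a small translation moves it off the origin. The next lemma does this for all balls at once.

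\begin{lemma}\label{lem:avoid}
Let $\eta>0$, and let $f_n:Y_n\to\R^d$ be $O(1)$-Lipschitz maps. Then there exist $c>0$ and $O(1)$-Lipschitz maps $\tilde f_n:Y_n\to\R^d$ such that, for all large $n$, we have $\|\tilde f_n-f_n\|\le\eta$ and $\|\tilde f_n\|\ge c$ everywhere on $Y_n$.
\end{lemma}
\begin{proof}
We first obtain the lower bound only on the unit balls $B(z,1)$ centred at the points of given $4$-separated sets $P_n\subset Y_n$. Fix $\tau\in(0,1]$. By Lemma \ref{lem:scale}, for large $n$ each $B(z,1)$ is covered by at most $(20/\tau)^\alpha$ balls of radius $\tau$. The $\tau$-neighbourhood of $f_n(B(z,1))$ thus has volume $O(\tau^{d-\alpha})$, with a constant independent of $\tau$, $z$ and $n$. Choose $\tau$ so that this is less than the volume of a ball of radius $\eta$ in $\R^d$. For each $z\in P_n$ there is then a vector $v_z$ with $\|v_z\|\le\eta$ at distance at least $\tau$ from $f_n(B(z,1))$. Set
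\[
\tilde f_n(y)=f_n(y)-\sum_{z\in P_n}\varphi(d_{Y_n}(y,z))\,v_z,
\]
where $\varphi$ equals $1$ on $[0,1]$, is affine on $[1,2]$, and equals $0$ on $[2,\infty)$. At each point at most one term of the sum is non-zero, so the sum is bounded by $\eta$ and is $2\eta$-Lipschitz. On $B(z,1)$ we have $\|\tilde f_n\|=\|f_n-v_z\|\ge\tau$, as desired.

Now take a maximal $1$-separated subset of $Y_n$, so that the unit balls about its points cover $Y_n$. By Lemma \ref{lem:scale}, each of its points is within distance $4$ of fewer than $J=\lceil20^\alpha\rceil$ others. A greedy colouring therefore splits it into $J$ sets that are $4$-separated. Apply the previous paragraph to these sets in turn. At each step, replace $\eta$ by a positive constant that is at most $\eta/J$ and at most half of the lower bound obtained so far on the balls already treated. As $J$ is independent of $n$, so are the final lower bound and the final bound on the Lipschitz constant.
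\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
We work along the subsequence from Proposition \ref{prop:limit}. Suppose that $\dim G\ge d$. Exponentiating a small cube in a complement to the Lie algebra of $Z$ gives a continuous map $\sigma:[-1,1]^d\to N$ whose projection to $G$ is injective. Let $A_{n,i}^\pm\subset\Gamma_n$ be the image of the face $\{t_i=\pm1\}$ under $p_n\circ\sigma$. Opposite faces have disjoint compact images in $G$, so \eqref{eq:conv} gives $d_{S_n}(A_{n,i}^-,A_{n,i}^+)\gg m_n\gg R_n$. Hence there is $\eta>0$ such that $d_{Y_n}(A_{n,i}^-,A_{n,i}^+)\ge\eta$ for all $i$ and all large $n$.

Let $f_n:Y_n\to\R^d$ be the map whose $i$th coordinate is
\[
y\mapsto d_{Y_n}(y,A_{n,i}^-)-d_{Y_n}(y,A_{n,i}^+).
\]
This coordinate is $2$-Lipschitz, at most $-\eta$ on $A_{n,i}^-$, and at least $\eta$ on $A_{n,i}^+$. Let $c$ and $\tilde f_n$ be given by Lemma \ref{lem:avoid}. Then $\tilde f_n\circ p_n\circ\sigma$ satisfies the sign conditions of Theorem \ref{thm:pm}, and has norm at least $c$ everywhere.

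To make this map continuous, triangulate the cube so finely that the image of each simplex under $\sigma$ has diameter at most $k_n/m_n$. By \eqref{eq:lip}, the image of each simplex under $\tilde f_n\circ p_n\circ\sigma$ then has diameter $O(k_n/R_n)=O(n^{-\eps})$. Let $h$ agree with $\tilde f_n\circ p_n\circ\sigma$ at the vertices and be affine on each simplex. Then $h$ is continuous and still satisfies the sign conditions, but $\|h\|\ge c-O(n^{-\eps})>0$ for large $n$. This contradicts Theorem \ref{thm:pm}.
\end{proof}

\section{The homogeneous dimension of the limit}\label{sec:hdim}

We continue to work along the subsequence from Proposition \ref{prop:limit}. Write $\z$ for the Lie algebra of $Z$ and $\g=\n/\z$ for that of $G$, and fix a norm on $\n$.

\begin{lemma}\label{lem:inj}
Let $W\subset\n$ be a subspace with $W\cap\z=\{0\}$, and let $U_n\subset W\cap\log\Lambda_n$ satisfy $\sup_{u\in U_n}\|u\|\to0$. Then $\pi_n\circ\exp$ is injective on $U_n$ for all large $n$.
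\end{lemma}
\begin{proof}
If not, then along a subsequence there are distinct $u_n,v_n\in U_n$ such that
\[
\exp y_n:=\exp(-u_n)\exp(v_n)\in\ker\pi_n.
\]
In the Baker--Campbell--Hausdorff formula for $y_n$, each non-linear term is a multiple of an iterated bracket containing $[u_n,v_n]=[u_n,v_n-u_n]$. Hence $y_n=v_n-u_n+o(\|v_n-u_n\|)$. In particular $y_n\to0$, and along a further subsequence $y_n/\|y_n\|$ tends to a unit vector $y\in W$.

For $t\in\R$, the powers $b_n=(\exp y_n)^{\lfloor t/\|y_n\|\rfloor}$ lie in $\ker\pi_n$ and tend to $\exp(ty)$. Since $p_n(b_n)\in H_n\subset S_n^{8k_n}$, it follows from \eqref{eq:conv} that $\exp(ty)\in Z$. Thus $y\in W\cap\z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hdim}]
The images of the brackets of weight $i$ span $\g_i/\g_{i+1}$. We may therefore choose brackets $e_1,\ldots,e_q\in\n$, of weights $w_1,\ldots,w_q$, such that for each $i$ those of weight $i$ project to a basis of $\g_i/\g_{i+1}$. Their span $W$ is a complement to $\z$ that is invariant under the dilations, and $\sum_jw_j=\hdim G$. With $M$ as in Section \ref{sec:background} and $r_n=n^{1-2\eps}$, put
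\[
U_n=\delta_{k_n/m_n}\Big\{M\sum_{j=1}^q\ell_je_j:\ell_j\in\Z,\ 0\le\ell_j\le r_n^{w_j}\Big\}\subset W\cap\log\Lambda_n.
\]
This set has at least $r_n^{\hdim G}$ elements. It lies in the image of a fixed compact set under $\delta_{r_nk_n/m_n}$, so every $u\in U_n$ satisfies
\[
m_n|\exp u|\ll r_nk_n\le n^{1-\eps}.
\]
For large $n$, the cosets $\pi_n(\exp u)$ with $u\in U_n$ are therefore distinct, by Lemma \ref{lem:inj}, and they all meet $S_n^n$, by Proposition \ref{prop:model} (i). Hence
\[
n^{(1-2\eps)\hdim G}\le|U_n|\le|S_n^n|\ll n^D,
\]
and \eqref{eq:param} gives $\hdim G\le\alpha$.
\end{proof}

\end{document}
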